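\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\title[Separation for arbitrary weights]
{Separation of determinantal point processes in Fock spaces with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the determinantal point process induced by the space of entire functions in $L^2(\mu)$, with first intensity $\sigma$ and Bergman metric $\beta|dz|^2$. We prove that it is almost surely separated if $\min\{1,\beta(z)|z-\zeta|^2\}$ is $\sigma\otimes\sigma$-integrable on $\{|z-\zeta|<\delta\}$ for some $\delta>0$, and almost surely not separated otherwise. The weight need not be doubling, subharmonic or smooth. In the doubling case this is the criterion $\int\rho^{-6}<\infty$ of Lamberti and Massaneda. For $d\mu=e^{-2\phi}dm$ with $\phi$ subharmonic we also give a sufficient and a necessary condition in terms of the radii of the disks of prescribed $\Delta\phi$-mass, with the optimal mass thresholds $\pi$ and $4\pi$. They settle the problem explicitly for all radial and all convex $\phi$. Finally, we show that no condition which is monotone in $\Delta\phi$ characterizes separation in general.
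\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide, for an arbitrary weighted Fock space, whether the determinantal process induced by its reproducing kernel is separated. A set $\Lambda\subset\C$ is \textit{separated} when the distances between its distinct points have a positive lower bound. This is one of the conditions that describe interpolating sequences in the classical spaces of entire functions.

Let $m$ be the area measure and $D(z,r)$ the open disk of center $z$ and radius $r$. We call a locally finite positive measure $\mu$ on $\C$ \textit{admissible} if for every $r>0$ there are $R,C>0$ such that
\begin{equation}\label{eq:adm}
 \sup_{|z|\le r}|f(z)|^2\le C\int_{D(0,R)}|f|^2\,d\mu\qquad\text{for all entire } f.
\end{equation}
By the subharmonicity of $\log|f|$ and Jensen's inequality, $w\,dm$ is admissible whenever $w$ and $\log w$ are locally integrable. The entire functions in $L^2(\mu)$ then form a Hilbert space $\F_\mu$ with a locally bounded reproducing kernel $K$. The Macch\`i--Soshnikov theorem \cite[Theorem 3]{So} provides a simple point process $\Lambda_\mu$ whose correlation functions with respect to $\mu$ are $\det(K(z_i,z_j))_{i,j}$. If $\dim\F_\mu\le1$ the process has at most one point, and we disregard this case.

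For a subharmonic function $\phi$ with $\nu=\Delta\phi$, and for $t>0$, put
\[
 \rho_t(z)=\sup\{r\ge0:\nu(D(z,r))\le t\},\qquad \rho=\rho_1 .
\]
These radii go back to Christ \cite{Ch}, and they are $1$-Lipschitz functions of $z$. Our starting point is the following result.

\begin{theoremA}[Lamberti and Massaneda {\cite[Theorem 2.1]{LM}}]
Let $\nu$ be a doubling measure and $d\mu=e^{-2\phi}\rho^{-2}dm$. Then $\Lambda_\mu$ is separated with probability $1$ if $\int_\C\rho^{-6}dm<\infty$, and with probability $0$ otherwise.
\end{theoremA}

Its proof rests on pointwise estimates of $K$, on and off the diagonal, which come from the doubling condition. Our main result, Theorem~\ref{thm:main}, is an integral test valid for every admissible measure. It involves only the first intensity and the Bergman metric, and it contains Theorem~A. The kernel estimates are replaced by two inequalities with absolute constants (Proposition~\ref{prop:main}).

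We then ask how much can be read directly from $\nu$ when $\phi$ is merely subharmonic. The convergence half of Theorem~A turns out to hold without doubling, while the divergence half fails even when $\Delta\phi$ is bounded. For the measure $e^{-2\phi}dm$ we find the exact ranges of $t$ in which $\int\rho_t^{-6}dm$ gives a test (Theorems~\ref{thm:sub} and~\ref{thm:sharp}).

Several ideas are taken from earlier work. The passage from pair counts to a zero--one law, by means of shifted grids, Bernoulli variables and Ghosh's inequality, follows \cite{LM}. So does the use of test functions of the form $(\zeta-z)g(\zeta)$. Division by $\zeta-z$ is a basic tool in the study of Palm measures by Bufetov and Qiu \cite{BQ}. The comparison of two nearby particles with one particle of double charge, which underlies Proposition~\ref{prop:main}(a), was used by Feng and Wei \cite{FW} for circular ensembles. The smallest gaps of planar Coulomb gases with finitely many particles, under regularity assumptions on the potential, are studied in \cite{Am,Cha,Th}.

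Section~\ref{sec:results} contains the statements. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, subharmonic weights are treated in Section~\ref{sec:sub}, and the counterexamples are built in Section~\ref{sec:examples}.

We write $A\lesssim B$ when $A/B$ is bounded above by a constant, and $A\simeq B$ when also $B\lesssim A$. The expression $\int^\infty F\,dm<\infty$ means that $F$ is integrable outside some compact set.

\section{Determinantal processes induced by arbitrary weights. Results}\label{sec:results}

Let $\mu$ be admissible. The first intensity of $\Lambda_\mu$ and the density of the Bergman metric are
\[
 d\sigma(z)=K(z,z)\,d\mu(z),\qquad \beta(z)=\tfrac14\Delta\log K(z,z).
\]
For $\delta>0$ let $\Pi_\delta$ be the expected number of ordered pairs of distinct points of $\Lambda_\mu$ at distance less than $\delta$, and define
\[
 I_\delta=\iint_{|z-\zeta|<\delta}\min\bigl\{1,\beta(z)|z-\zeta|^2\bigr\}\,d\sigma(\zeta)\,d\sigma(z).
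\]

\begin{theorem}\label{thm:main}
Let $\mu$ be any admissible measure. Then $\frac1{17}I_\delta\le\Pi_\delta\le2I_\delta$ for all $\delta>0$, and
\[
 \P(\Lambda_\mu\text{ is separated})=
 \begin{cases}
 1&\text{if $I_\delta<\infty$ for some $\delta>0$},\\
 0&\text{if $I_\delta=\infty$ for all $\delta>0$}.
 \end{cases}
\]
\end{theorem}

\begin{remark}
Let us deduce Theorem~A. In its setting $d\sigma\simeq\rho^{-2}dm$ and $\beta\simeq\rho^{-2}$ (\cite[Lemma 21]{MMOC}, \cite[Proposition 14]{BMOC}). Since $\rho\simeq\rho(z)$ on $D(z,\rho(z)/2)$, the inner integral in $I_\delta$ is $\gtrsim\min\{1,\delta/\rho(z)\}^4$, and it is $\simeq\delta^4\rho(z)^{-4}$ where $\rho(z)\ge2\delta$. So if $\rho(z)\to\infty$ as $z\to\infty$, then $I_\delta$ and $\int\rho^{-6}dm$ converge together. Otherwise there are infinitely many disjoint disks $D(z_k,\rho(z_k)/2)$ with bounded radii. Each contributes at least a fixed amount to both integrals, so both diverge.
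\end{remark}

Now let $\phi$ be subharmonic, with $\nu(\C)=\infty$. We always assume that the atoms of $\nu$ have mass less than $2\pi$, which makes $e^{-2\phi}dm$ admissible. This is only a normalization: it is achieved by subtracting from $\phi$ the logarithm of the modulus of an entire function, and that does not change the process. We write $\Lambda(\phi)$ for the process induced by $e^{-2\phi}dm$. When $\rho>0$ everywhere, we write $\Lambda^*(\phi)$ for the process induced by $e^{-2\phi}\rho^{-2}dm$, which is the one considered in \cite{LM}. The concentration of $\nu$ at infinity is measured by
\[
 \theta(\phi)=\lim_{r\to0}\ \limsup_{z\to\infty}\ \nu(D(z,r))\in[0,\infty].
\]
For instance, $\theta(\phi)=0$ if $\Delta\phi$ is bounded.

\begin{theorem}\label{thm:sub}
Let $\phi$ be subharmonic, as above.
\begin{itemize}
\item[(a)] If $\int^\infty\rho_s^{-6}dm<\infty$ for some $s<\pi$, then $\Lambda(\phi)$ is almost surely separated. If $\rho>0$ and this holds with $s=1$, then so is $\Lambda^*(\phi)$.
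\item[(b)] Let $\theta(\phi)\notin[2\pi,4\pi]$. If $\Lambda(\phi)$ is separated with positive probability, then $\int^\infty\rho_t^{-6}dm<\infty$ for all $t>4\pi$.
\item[(c)] Let $\theta(\phi)<\pi$. Then $\Lambda(\phi)$ is almost surely separated if and only if
\[
 \int^\infty K(z,z)^2e^{-4\phi(z)}\,\Delta\log K(z,z)\,dm(z)<\infty .
\]
\end{itemize}
\end{theorem}

The conditions in (a) and (b) agree as soon as two of the radii are comparable. In the next statement, $13$ is just a convenient number larger than $4\pi$.

\begin{corollary}\label{cor}
Assume that
\begin{equation}\label{eq:comp}
 \min\{\rho_{13}(z),|z|\}\lesssim\rho(z)\qquad\text{for large }|z|.
\end{equation}
Then $\Lambda(\phi)$ is separated with probability $1$ if $\int^\infty\rho^{-6}dm<\infty$, and with probability $0$ otherwise. Condition \eqref{eq:comp} holds if $\nu$ is doubling, if $\phi$ is convex, or if $\phi$ is radial.
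\end{corollary}

The constants $\pi$ and $4\pi$ in the ranges of $s$ and $t$ are optimal, and the hypothesis on $\theta$ in (b) cannot be removed.

\begin{theorem}\label{thm:sharp}
There are subharmonic functions $\phi$ with each of the following properties.
\begin{itemize}
\item[(i)] $\int_\C\rho_\pi^{-6}dm<\infty$, but $\Lambda(\phi)$ is almost surely not separated.
\item[(ii)] $\Delta\phi$ is bounded and $\int^\infty\rho_{4\pi}^{-6}dm=\infty$, but $\Lambda(\phi)$ is almost surely separated.
\item[(iii)] $\Delta\phi$ is bounded and $\int^\infty\rho^{-6}dm=\infty$, but $\Lambda^*(\phi)$ is almost surely separated.
\item[(iv)] $\theta(\phi)=2\pi$ and every $\rho_t$ is bounded, but $\Lambda(\phi)$ is almost surely separated. Moreover, $\Lambda(c\phi)$ is almost surely not separated for each $0<c<1$.
\end{itemize}
\end{theorem}

We do not have a formula in terms of $\nu$ alone for the cases left open by Theorem~\ref{thm:sub}(a) and (b); those are decided by Theorem~\ref{thm:main}. By (iv), no condition that is preserved when $\nu$ decreases can provide such a formula.

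\section{Arbitrary weights: proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}
Let $\F^z=\{f\in\F_\mu:f(z)=0\}$, with reproducing kernel $K^z$. Since $\mu$ is locally finite, $f(\zeta)/(\zeta-z)$ belongs to $\F_\mu$ whenever $f\in\F^z$. As $\dim\F_\mu\ge2$, it follows that
\[
 k_0(z)=K(z,z),\qquad k_1(z)=\sup\{|f'(z)|^2:f\in\F^z,\ \|f\|\le1\}
\]
are both positive. We recall Bergman's classical formula $\beta=k_1/k_0$. Write the second correlation function as
\[
 K(z,z)K(\zeta,\zeta)-|K(z,\zeta)|^2=K(z,z)K^z(\zeta,\zeta)=|z-\zeta|^2G(z,\zeta).
\]
If $(f_j)$ is an orthonormal basis of $\F_\mu$, Lagrange's identity gives
\begin{equation}\label{eq:G}
 G(z,\zeta)=\sum_{i<j}\Bigl|\frac{f_i(z)f_j(\zeta)-f_j(z)f_i(\zeta)}{z-\zeta}\Bigr|^2,\qquad
 G(z,z)=K(z,z)^2\beta(z)=k_0(z)k_1(z).
\end{equation}

For a bounded Borel set $B$ let $N(B)=\#(\Lambda_\mu\cap B)$. Let $1\ge\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the form $\int_B|f|^2d\mu$ on $\F_\mu$; their sum is $\sigma(B)$. Then $N(B)$ is distributed as a sum of independent Bernoulli variables with means $\lambda_j$ \cite[Theorem 4.5.3]{HKPV}. Hence $\Pi(B):=\E[N(B)(N(B)-1)]$ satisfies
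\begin{equation}\label{eq:Pi}
 \Pi(B)=\iint_{B\times B}|z-\zeta|^2G\,d\mu\,d\mu=\sum_{i\ne j}\lambda_i\lambda_j\le2\sigma(B)\bigl(\sigma(B)-\lambda_1\bigr).
\end{equation}
We also need Ghosh's inequality (\cite[Theorem 1.4]{Gh}, see also \cite[Section 3]{Ly}): for disjoint bounded Borel sets $B_1,\dots,B_n$,
\begin{equation}\label{eq:Ghosh}
 \P\bigl(N(B_j)\le1\text{ for all }j\bigr)\le\prod_j\P\bigl(N(B_j)\le1\bigr).
\end{equation}

\begin{lemma}\label{lem:Bern}
$\P(N(B)\ge2)\ge\frac1{64}\min\{1,\Pi(B)\}$.
\end{lemma}

\begin{proof}
Let $a=\lambda_1+\lambda_3+\cdots$ and $b=\lambda_2+\lambda_4+\cdots$, so that $b\le a\le\lambda_1+b$. By \eqref{eq:Pi}, $\Pi(B)\le8ab$. Asking for one success with odd index and one with even index gives
\[
 \P(N(B)\ge2)\ge(1-e^{-a})(1-e^{-b})\ge\tfrac14\min\{1,a\}\min\{1,b\}.
\]
If $b\ge1$ the last expression is $1/4$. If $b<1$, then $a<2$ and it is at least $ab/8$.
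\end{proof}

\subsection{Main Proposition}
The next two inequalities compare the second correlation function with the Bergman metric. The first is pointwise and the second holds in the mean.

\begin{proposition}\label{prop:main}
Let $\mu$ be admissible.
\begin{itemize}
\item[(a)] For all $z,\zeta\in\C$ we have $G(z,\zeta)^2\le G(z,z)G(\zeta,\zeta)$. Equivalently,
\[
 1-\frac{|K(z,\zeta)|^2}{K(z,z)K(\zeta,\zeta)}\le|z-\zeta|^2\sqrt{\beta(z)\beta(\zeta)}.
\]
\item[(b)] For all $z\in\C$ and $\delta>0$,
\[
 \int_{D(z,\delta)}\min\{1,\beta(z)|z-\zeta|^2\}\,d\sigma(\zeta)\le17\int_{D(z,\delta)}K^z(\zeta,\zeta)\,d\mu(\zeta).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) For large $R$ and $n\ge3$, let $K_{R,n}$ be the reproducing kernel of the polynomials of degree less than $n$ in $L^2(D(0,R),\mu)$. Define $G_{R,n}$ accordingly. The determinant $\det(K_{R,n}(z_i,z_j))_{i,j\le n}$ is a positive multiple of $\prod_{i<j}|z_i-z_j|^2$. Integrating it in $z_3,\dots,z_n$ gives $(n-2)!$ times the corresponding $2\times2$ determinant. Thus, with $p(z)=\prod_{j=3}^n(z-z_j)$ and some $c>0$,
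\[
 G_{R,n}(z,\zeta)=c\int_{D(0,R)^{n-2}}|p(z)|^2|p(\zeta)|^2\prod_{3\le i<j\le n}|z_i-z_j|^2\,d\mu(z_3)\cdots d\mu(z_n).
\]
The Cauchy--Schwarz inequality proves (a) for $G_{R,n}$.

It remains to pass to the limit. Entire functions are uniform limits of polynomials on $D(0,R)$, so as $n\to\infty$ the numbers $K_{R,n}(z,z)$ increase to
\[
 \sup\Bigl\{|f(z)|^2:\ f\text{ entire},\ \int_{D(0,R)}|f|^2d\mu\le1\Bigr\}.
\]
This supremum is at least $K(z,z)$, and it decreases to $K(z,z)$ as $R\to\infty$. Indeed, by \eqref{eq:adm}, nearly extremal functions have a subsequence converging locally uniformly to an element of the unit ball of $\F_\mu$. Fix $r>0$. Again by \eqref{eq:adm}, the kernels $K_{R,n}$ are uniformly bounded on $D(0,r)^2$ for large $R$. A function that is holomorphic in $z$ and antiholomorphic in $\zeta$ is determined by its values on the diagonal. Montel's theorem therefore gives $\lim_R\lim_nK_{R,n}=K$ locally uniformly on $D(0,r)^2$, together with all derivatives. This proves (a).

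(b) Write $D=D(z,\delta)$, $\beta=\beta(z)$, $q(\zeta)=\min\{1,\sqrt\beta\,|\zeta-z|\}$ and $s=\int_DK^z(\zeta,\zeta)\,d\mu(\zeta)$. Note that
\begin{equation}\label{eq:small}
 \int_D|f|^2d\mu\le s\|f\|^2,\qquad f\in\F^z .
\end{equation}
Let $e_0=K(\cdot,z)/\sqrt{k_0(z)}$. Since $K(\zeta,\zeta)=|e_0(\zeta)|^2+K^z(\zeta,\zeta)$, it suffices to show that
\begin{equation}\label{eq:16}
 \int_Dq^2|e_0|^2d\mu\le16s .
\end{equation}
The left side is at most $1$, so we may assume $s\le1/4$.

Take a unit vector $e_1\in\F^z$ with $e_1'(z)=\sqrt{k_1(z)}=\sqrt\beta\,e_0(z)$, and set
\[
 g(\zeta)=\frac{e_1(\zeta)}{\zeta-z},\qquad h=g-\sqrt\beta\,e_0 .
\]
Then $h\in\F^z$, so $h\perp e_0$ and $\|h\|^2=\langle g,h\rangle$. We split this integral in two. Outside $D$ we use $|g|\le|e_1|/\delta$, and in $D$ we apply \eqref{eq:small} to $h$:
\[
 \|h\|^2\le\frac{\|h\|}\delta+\sqrt s\,\|g\|\,\|h\|\le\|h\|\Bigl(\frac1\delta+\frac{\sqrt\beta+\|h\|}2\Bigr).
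\]
Hence $\|h\|\le2/\delta+\sqrt\beta$, and so $\min\{\delta,\beta^{-1/2}\}\|h\|\le3$. On $D$ we have
\[
 q|e_0|\le\frac q{\sqrt\beta}\bigl(|g|+|h|\bigr)\le|e_1|+\min\{\delta,\beta^{-1/2}\}\,|h| .
\]
By \eqref{eq:small}, the norm of the right side in $L^2(D,\mu)$ is at most $4\sqrt s$. This is \eqref{eq:16}.
\end{proof}

\subsection{Conclusion}
Integrating Proposition~\ref{prop:main}(b) against $d\sigma(z)$ gives $I_\delta\le17\Pi_\delta$. By part (a),
\[
 \Pi_\delta\le\iint_{|z-\zeta|<\delta}\min\bigl\{1,|z-\zeta|^2\max\{\beta(z),\beta(\zeta)\}\bigr\}\,d\sigma(\zeta)\,d\sigma(z)\le2I_\delta .
\]

If $\Pi_\delta<\infty$, then almost surely only finitely many pairs are at distance less than $\delta$. Since $\Lambda_\mu$ is simple, it is separated.

Suppose that $\Pi_\delta=\infty$. Consider the four grids of half-open squares of side $2\delta$ with vertices in $v+2\delta\Z^2$, where $v\in\{0,\delta\}^2$. Two points at distance less than $\delta$ share a square in one of them. So one of the grids satisfies $\sum_Q\Pi(Q)=\infty$, and then $\sum_Q\P(N(Q)\ge2)=\infty$ by Lemma~\ref{lem:Bern}. By \eqref{eq:Ghosh}, almost surely some square contains two points, whose distance is less than $3\delta$. If this holds for $\delta=1,1/2,1/3,\dots$, then $\Lambda_\mu$ is almost surely not separated. \qed

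\section{Subharmonic weights: proof of Theorem~\ref{thm:sub} and Corollary~\ref{cor}}\label{sec:sub}

\subsection{Preliminaries}
When $d\mu=w\,dm$, put $W(z)=G(z,z)w(z)^2$. The integrand in Theorem~\ref{thm:sub}(c) is $4W$. Proposition~\ref{prop:main}(a) gives
\begin{equation}\label{eq:W}
 G(z,\zeta)w(z)w(\zeta)\le\sqrt{W(z)W(\zeta)}\le\tfrac12\bigl(W(z)+W(\zeta)\bigr).
\end{equation}
Pairs with a point in a given compact set contribute a finite amount to $\Pi_\delta$. Therefore
\begin{equation}\label{eq:suff}
 \int^\infty W\,dm<\infty\quad\Longrightarrow\quad\Lambda_\mu\text{ is almost surely separated}.
\end{equation}

For a positive measure $\tau$ of mass at most $s$, and for $R>0$, let
\[
 U_{\tau,R}(z)=\frac1{2\pi}\int\log^+\frac R{|z-\xi|}\,d\tau(\xi).
\]
For $p>0$, Jensen's inequality bounds $e^{pU_{\tau,R}(z)}$ by an average in $\xi$ of $\max\{1,R/|z-\xi|\}^{ps/2\pi}$. Hence, for every disk $D$ of radius at most $R$,
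\begin{equation}\label{eq:exp}
 \int_De^{pU_{\tau,R}}dm\le C_{ps}R^2\qquad\text{if }ps<4\pi .
\end{equation}
If $D$ has radius $R/2$ and $\tau=\nu|_D$, then $\phi=h-U_{\tau,R}$ in $D$, with $h$ harmonic. In particular $e^{-2\phi}$ is locally integrable under our assumption on the atoms.

We need one upper and two lower estimates. Let
\[
 V(z,r)=U_{\nu,r}(z)=\frac1{2\pi}\int_0^r\nu(D(z,x))\,\frac{dx}x .
\]

\begin{lemma}\label{lem:upper}
Let $w=e^{-2\phi}\rho^{-2\gamma}$, where either $\gamma=0$ (the factors involving $\rho$ are then omitted), or $\gamma=1$ and $\rho>0$. Then $W\le1/(M_0M_1)$ almost everywhere, where
\[
 M_j(z)=2\pi\int_0^\infty r^{2j+1}e^{-2V(z,r)}\bigl(1+r/\rho(z)\bigr)^{-2\gamma}dr .
\]
In particular $W(z)\lesssim r^{-6}e^{4V(z,r)}(1+r/\rho(z))^{4\gamma}$ for every $r>0$.
\end{lemma}

\begin{proof}
Let $\phi(z)>-\infty$, and let $f$ vanish at $z$ to order $j\in\{0,1\}$. On the circle $|\zeta-z|=r$ the mean of $\phi$ is $\phi(z)+V(z,r)$, the mean of $\log|f|$ is at least $\log(|f^{(j)}(z)|r^j)$, and $\rho(\zeta)\le\rho(z)+r$. Apply Jensen's inequality on each circle and integrate in $r$. We get $\|f\|^2\ge|f^{(j)}(z)|^2w(z)M_j(z)$, that is, $k_jw\le1/M_j$. Finally, $W=k_0k_1w^2$, and $V$ is nondecreasing in $r$.
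\end{proof}

In the next two lemmas $w=e^{-2\phi}$.

\begin{lemma}\label{lem:local}
Let $\nu(D(y,4r))\le s$. Then, with constants depending only on $s$,
\begin{align*}
 \Bigl(\int_{D(y,r)}\sqrt W\,dm\Bigr)^2&\lesssim r^{-2}\,\Pi(D(y,4r))\qquad\text{if }s<2\pi,\\
 \int_{D(y,r)}W\,dm&\lesssim r^{-4}\,\Pi(D(y,4r))\qquad\text{if }s<\pi .
\end{align*}
\end{lemma}

\begin{proof}
In $D=D(y,4r)$ write $\phi=h-U$, with $h$ harmonic and $U=U_{\nu|_D,8r}\ge0$. By \eqref{eq:G}, the function $H(\xi,\eta)=G(\xi,\eta)e^{-2h(\xi)-2h(\eta)}$ is subharmonic in each variable. For $z\in D(y,r)$, average it over the disk $|\xi-z|<r$ and the annulus $2r<|\eta-z|<3r$. There $|\xi-\eta|>r$, so
\[
 H(z,z)\lesssim r^{-6}\iint_{D\times D}|\xi-\eta|^2H\,dm\,dm\le r^{-6}\,\Pi(D).
\]
Since $W(z)=H(z,z)e^{4U(z)}$, both estimates follow from \eqref{eq:exp}, with $p=2$ and $p=4$.
\end{proof}

The second lower estimate uses the following case of Ohsawa's extension theorem.

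\begin{theoremB}[\cite{Oh}]
Let $\psi$ be subharmonic in $\C$, $\psi(\zeta)>-\infty$ and $\varepsilon>0$. There is an entire function $g$ with $g(\zeta)=e^{\psi(\zeta)}$ and
\[
 \int_\C\frac{|g(\xi)|^2e^{-2\psi(\xi)}}{(1+|\xi-\zeta|^2)^{1+\varepsilon}}\,dm(\xi)\le C_\varepsilon,
\]
where $C_\varepsilon$ depends only on $\varepsilon$.
\end{theoremB}

\begin{lemma}\label{lem:two}
For $t>4\pi$ there is $c_t>0$ such that $\nu(D(x,R))\ge t$ implies $\Pi(D(x,2R))\ge c_t$.
\end{lemma}

\begin{proof}
After an affine change of variable, $x=0$ and $R=1$. Put $B=D(0,2)$ and $\alpha=t/2\pi>2$. Let $\tau\le\nu$ be a measure of mass $t$ on $D(0,1)$. Write $\phi=\psi+u$, where $u(z)=\frac1{2\pi}\int\log|z-\xi|\,d\tau(\xi)$ and $\psi$ is subharmonic. The weight $\widetilde w=e^{-2\psi}(1+|z|^2)^{-\alpha}$ satisfies
\begin{equation}\label{eq:tilde}
 w\ge2^{-\alpha}\widetilde w\ \text{ in }\C,\qquad w\le5^\alpha\widetilde w\ \text{ in }\C\setminus B .
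\end{equation}
Both weights are locally integrable, so they define the same set of entire functions. We mark with a tilde the objects associated to $\widetilde w\,dm$.

Let $z,\zeta\in B$, with $\psi$ finite at both points, and take $g$ from Theorem~B with $\varepsilon=\alpha-2$. Both $g(\xi)$ and $(\xi-z)g(\xi)$ have norm $\lesssim1$ in $L^2(\widetilde w\,dm)$. Hence $\widetilde K(\zeta,\zeta)\gtrsim e^{2\psi(\zeta)}$ and $\widetilde K^z(\zeta,\zeta)\gtrsim|z-\zeta|^2e^{2\psi(\zeta)}$. Using the first bound at the point $z$,
\begin{equation}\label{eq:lower}
 \widetilde K(z,z)\widetilde K^z(\zeta,\zeta)\gtrsim|z-\zeta|^2e^{2\psi(z)+2\psi(\zeta)},\qquad z,\zeta\in B .
\end{equation}
Thus $\widetilde\Pi(B)\gtrsim1$; in particular the space has dimension at least $2$. By \eqref{eq:tilde}, every $f\ne0$ in it satisfies
\[
 \frac{\int_B|f|^2w\,dm}{\int_\C|f|^2w\,dm}\ge10^{-\alpha}\,\frac{\int_B|f|^2\widetilde w\,dm}{\int_\C|f|^2\widetilde w\,dm}.
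\]
The max--min principle gives $\lambda_j\ge10^{-\alpha}\widetilde\lambda_j$ for all $j$. Then $\Pi(B)\ge10^{-2\alpha}\widetilde\Pi(B)$ by \eqref{eq:Pi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sub}}
(a) We treat both processes at once, with $s=1$ if $\gamma=1$. Let $r=\rho_s(x)/2>0$ and $\tau=\nu|_{D(x,2r)}$, a measure of mass at most $s$. For $z\in D(x,r)$ we have $V(z,r)=U_{\tau,r}(z)$ and $\rho_s(z)\ge r$. Lemma~\ref{lem:upper} and \eqref{eq:exp} with $p=4$ give
\[
 \rho_s(x)^{-2}\int_{D(x,\rho_s(x)/2)}W\,dm\lesssim\rho_s(x)^{-6}.
\]
Integrate this over a set $\{|x|>R_0\}$ on which the right side is integrable. If $x\in D(z,\rho_s(z)/3)$, then $z\in D(x,\rho_s(x)/2)$ and $\rho_s(x)\le\frac43\rho_s(z)$. For almost every large $z$ this disk is nonempty, and it lies in $\{|x|>R_0\}$ because $\rho_s(z)\le\rho_s(0)+|z|$. Fubini's theorem yields $\int^\infty W\,dm<\infty$, and \eqref{eq:suff} applies.

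(b) Suppose first that $\theta(\phi)>4\pi$, and fix $t'\in(4\pi,\theta(\phi))$. For each $\delta>0$ there are infinitely many disjoint disks $D(x,\delta/2)$ with $\nu(D(x,\delta/4))\ge t'$. By Lemma~\ref{lem:two}, $\Pi_\delta=\infty$. So the process is almost surely not separated, and there is nothing to prove.

Now let $\theta(\phi)<s<2\pi$. By Theorem~\ref{thm:main}, $\Pi_\delta<\infty$ for some $\delta$. Fix $r\le\delta/8$ such that $\nu(D(y,4r))\le s$ for all large $|y|$. From here on constants may depend on $r$, and $y$ runs over the lattice $r\Z^2$. The disks $D(y,r)$ cover the plane. The disks $D(y,4r)$ have bounded overlap, so
\begin{equation}\label{eq:sumPi}
 \sum_y\Pi(D(y,4r))\lesssim\Pi_\delta<\infty .
\end{equation}
Put $b_y=\int_{D(y,r)}\sqrt W\,dm$. Each $b_y$ is finite, and $\sum_yb_y^2<\infty$ by Lemma~\ref{lem:local}.

Let $R(x)=r+\rho_t(x)$, so that $\nu(D(x,R(x)))>t$. By Lemma~\ref{lem:two}, \eqref{eq:W} and the Cauchy--Schwarz inequality,
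\begin{equation}\label{eq:R4}
 1\lesssim\Pi\bigl(D(x,2R(x))\bigr)\lesssim R(x)^2\Bigl(\sum_{|y-x|<3R(x)}b_y\Bigr)^2\lesssim R(x)^4\sum_{|y-x|<3R(x)}b_y^2 .
\end{equation}
For $k=0,1,2,\dots$ in turn, select a maximal family of disks $D(x,3R(x))$ with $2^kr\le R(x)<2^{k+1}r$ that are disjoint from each other and from those already selected. Call the centers $x_j$. By \eqref{eq:R4}, $\sum_jR(x_j)^{-4}<\infty$. By maximality, for each $x\in\C$ there is $j$ with $R(x_j)\le2R(x)$ and $|x-x_j|\le9R(x)$. Consequently
\[
 \int_\C\frac{dm(x)}{R(x)^6}\lesssim\sum_j\int_\C\frac{dm(x)}{(R(x_j)+|x-x_j|)^6}\lesssim\sum_j\frac1{R(x_j)^4}<\infty .
\]
For large $|x|$ we have $\rho_t(x)\ge4r$, hence $R(x)\le2\rho_t(x)$. This proves (b).

(c) Sufficiency is \eqref{eq:suff}. For necessity, choose $s<\pi$ in the argument above and combine \eqref{eq:sumPi} with the second estimate of Lemma~\ref{lem:local}. \qed

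\subsection{Proof of Corollary~\ref{cor}}
Assume \eqref{eq:comp}. If $\theta(\phi)>1$, then $\rho(z_k)\to0$ along some sequence $z_k\to\infty$. Then $\rho_{13}(z_k)\to0$ as well, and $\theta(\phi)\ge13$. So in all cases $\theta(\phi)\notin[2\pi,4\pi]$. Moreover $\rho^{-6}\lesssim\rho_{13}^{-6}+|z|^{-6}$ near infinity. The first assertion follows from Theorem~\ref{thm:sub}(a) and (b).

If $\nu$ is doubling, then $\nu(D(z+2r,r))\ge c\,\nu(D(z,r))$, so $\nu(D(z,3r))\ge(1+c)\nu(D(z,r))$. Iterating gives $\rho_{13}\lesssim\rho$.

If $\phi$ is convex, its mean over the circle $|\zeta-z|=r$ is convex in $r$. Its left derivative $\nu(D(z,r))/(2\pi r)$ is then nondecreasing, and $\rho_{13}\le13\rho$.

Let $\phi$ be radial. We may assume $\rho(z)<|z|/100$; take any $r$ strictly between these two numbers. The rotations of $D(z,r)$ about the origin by the angles $3kr/|z|$, $0\le k\le12$, are disjoint. They lie in $D(z,37r)$, and each has mass greater than $1$. Hence $\rho_{13}(z)\le37\rho(z)$. \qed

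\section{Counterexamples: proof of Theorem~\ref{thm:sharp}}\label{sec:examples}

Every locally finite positive measure is the Laplacian of a subharmonic function, so it is enough to prescribe $\nu$.

\subsection{Proof of (i)}
For $j\ge2$ let $L_j=(j\log^2j)^{1/4}$, and choose disjoint disks $D(x_j,3L_j)$. Let $\nu$ consist of atoms of mass $\pi$ at the points $x_j+kL_j/5$, $0\le k\le4$. Then $\rho_\pi(z)$ is the distance from $z$ to the second nearest atom. If the nearest atom $a$ belongs to the $j$-th group, then $\rho_\pi(z)\ge\max\{|z-a|,L_j/10\}$. Hence $\int_\C\rho_\pi^{-6}dm\lesssim\sum_jL_j^{-4}<\infty$.

Rescale $D(x_j,L_j)$ to the unit disk and use the notation of the proof of Lemma~\ref{lem:two}, with $t=5\pi$. Now $\psi$ is harmonic in $D(0,3)$, and $e^{-2u(z)}=\prod_{k=0}^4|z-k/5|^{-1}$. For entire $f$, the sub-mean value inequality gives
\[
 \int_B|f|^2w\,dm\lesssim\sup_B|f|^2e^{-2\psi}\lesssim\int_\C|f|^2\widetilde w\,dm .
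\]
Together with \eqref{eq:tilde}, this shows that the two norms are equivalent, uniformly in $j$. So \eqref{eq:lower} also holds for $K$, which means that $G(z,\zeta)w(z)w(\zeta)\gtrsim|z|^{-1}|\zeta|^{-1}$ on $B\times B$. For $\eta<1$, the expected number of pairs in $B$ at distance less than $\eta$ is therefore
\[
 \gtrsim\eta^4\int_{\eta<|z|<1}|z|^{-2}dm(z)\simeq\eta^4\log(1/\eta).
\]
Take $\eta=\delta/L_j$ and sum over large $j$. Since $\sum_jL_j^{-4}\log L_j=\infty$, we get $\Pi_\delta=\infty$ for every $\delta$, and Theorem~\ref{thm:main} applies. \qed

\subsection{Proof of (ii) and (iii)}
Take $\gamma=0$ for (ii) and $\gamma=1$ for (iii). For $j\ge1$ let $L_j=e^{j^2}$, and choose disjoint disks $D(x_j,2L_j^2)$. Let $\nu$ spread the mass $2\pi(2-\gamma+j^{-2})$ uniformly over each $D(x_j,1)$. Then $\rho(x_j)\le1$, and $\rho_{4\pi}(x_j)\le1$ if $\gamma=0$. By the Lipschitz property, the integrals in the statement diverge.

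Given $z$, let $x_j$ be the nearest center and put $d=2+|z-x_j|$. If $d\ge4$, the disk $D(z,d/4)$ carries no mass. Since $\nu$ has bounded density, in all cases $V(z,d/4)\lesssim1$ and $\rho(z)\gtrsim d$. Hence $M_0(z)\gtrsim d^2$ and $M_1(z)\gtrsim d^4$.

The second bound improves when $d\le L_j$. For $d/4\le r\le dL_j/4$ we then have $D(z,r)\subset D(x_j,2L_j^2)$, so
\[
 V(z,r)\le C+(2-\gamma+j^{-2})\log(4r/d)\le C+1+(2-\gamma)\log(4r/d).
\]
In this range the integrand of $M_1(z)$ is $\gtrsim d^4/r$. Thus $M_1(z)\gtrsim d^4\log L_j=j^2d^4$. By Lemma~\ref{lem:upper}, $W\lesssim j^{-2}d^{-6}$ where $d\le L_j$, and $W\lesssim d^{-6}$ elsewhere. Therefore
\[
 \int_\C W\,dm\lesssim\sum_j\bigl(j^{-2}+L_j^{-4}\bigr)<\infty,
\]
and \eqref{eq:suff} applies. \qed

\subsection{Proof of (iv)}
Let $A=\Z+i\Z$, and let $S$ be an entire function whose zeros are the points of $A$, all simple. Put $\varepsilon_a=c_0e^{-|a|}$, with $c_0$ chosen so that $\sum_{a\in A}\varepsilon_a=1/4$, and define
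\[
 \phi(z)=\log|S(z)|-\sum_{a\in A}\varepsilon_a\log|z-a|,\qquad \nu=2\pi\sum_{a\in A}(1-\varepsilon_a)\delta_a .
\]
For $0<c\le1$ we have $\theta(c\phi)=2\pi c$, and all the radii $\rho_t$ of $c\phi$ are bounded. By Theorem~\ref{thm:sub}(b), $\Lambda(c\phi)$ is almost surely not separated when $c<1$.

Now take $c=1$. Let $\|f\|\le1$ and $F=f/S$. Then
\[
 \int_\C|F|^2\omega\,dm\le1,\qquad\text{where}\quad\omega(z)=\prod_{a\in A}|z-a|^{2\varepsilon_a}\lesssim(1+|z|)^{1/2}.
\]
Let $r_a$ be the residue of $F$ at $a$. For $r<1/2$, on the circle $|z-a|=r$ the mean of $|F|^2$ is at least $|r_a|^2/r^2$, and $\omega\gtrsim r^{2\varepsilon_a}$. Integrating in $r$ gives $|r_a|^2\lesssim\varepsilon_a$.

Let $\Omega=\{z:\operatorname{dist}(z,A)\ge1/5\}$. Since $\omega\gtrsim1$ at distance at least $1/10$ from $A$, we have $F\in L^2(\Omega)$. By the sub-mean value inequality, also $F(z)\to0$ as $z\to\infty$ in $\Omega$. The entire function $F-\sum_ar_a/(z-a)$ tends to $0$ in the same way. The maximum principle in the disks $D(a,1/5)$ and Liouville's theorem show that it vanishes identically. Thus
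\[
 F(z)=\frac1z\sum_ar_a+\frac1z\sum_a\frac{a\,r_a}{z-a}.
\]
In $\Omega$ we have $|z|\le(1+5|a|)|z-a|$, so the last term is $O(|z|^{-2})$, uniformly in $f$. Since $1/z\notin L^2(\Omega)$, it follows that $\sum_ar_a=0$. Hence $|F(z)|\lesssim|z|^{-2}$ in $\Omega$.

Let $D_a=D(a,4/5)$, whose boundary lies in $\Omega$. If $f(a)=0$, then $F$ is holomorphic on $\overline{D_a}$, so $|F|\lesssim(1+|a|)^{-2}$ there. Taking the supremum over all such $f$, we obtain
\[
 s_a:=\int_{D_a}K^a(\zeta,\zeta)\,d\mu(\zeta)\lesssim(1+|a|)^{-7/2}.
\]
Since $K(\zeta,\zeta)-K^a(\zeta,\zeta)$ is the squared modulus of a function of norm one, $\sigma(D_a)\le\lambda_1+s_a$, where $\lambda_1\le1$ is the first eigenvalue for $D_a$. By \eqref{eq:Pi}, $\Pi(D_a)\le2(1+s_a)s_a$, which is summable over $A$. Any two points at distance less than $1/20$ lie in a common $D_a$. Hence $\Pi_{1/20}<\infty$, and $\Lambda(\phi)$ is almost surely separated. \qed

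\end{document}
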